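\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Gw}{\Omega}
\newcommand{\bdw}{\partial\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\Part}[2]{\medskip\noindent\textbf{Part #1.} \textit{#2}\par\smallskip}

\begin{document}

\title[Large solutions]{Large solutions of semilinear equations with an arbitrary nonnegative potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $\Gw$ be a bounded domain in $\R^N$, $N\geq2$, and put $\delta(x)=\dist(x,\bdw)$. We study the equation
\[ -\Delta u-Vu+f(u)=0 \quad\text{in }\Gw, \tag{NE}\]
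where the only hypothesis on the potential is
\[ V\in L^\infty_{loc}(\Gw),\qquad V\geq 0. \tag{V}\]
Hypotheses on $f$:

\smallskip
\noindent(F1)\quad $f\in C^1[0,\infty)$, $f(0)=0$, and $h(t):=f(t)/t$ is positive and non-decreasing on $(0,\infty)$.

\smallskip
\noindent(F2)\quad For some $p>1$ and $t_0>0$, $f(t)/t^p$ is non-decreasing on $[t_0,\infty)$.

\smallskip
Examples are $t^p$ and $e^t-1$. Solutions are positive and belong to $W^{2,s}_{loc}(\Gw)$ for all $s<\infty$. Subsolutions are nonnegative, locally Lipschitz and understood in the weak sense. A solution is \emph{large} if it tends to $\infty$ at $\bdw$. We call it \emph{essentially large} if it tends to $\infty$ at each boundary point that is regular for the Dirichlet problem for $\Delta$. The domain is \emph{regular} if all its boundary points are. Lipschitz domains and simply connected plane domains are regular.

When $V=0$ the existence of large solutions is governed by the condition of Keller \cite{K} and Osserman \cite{O},
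\[ \psi(t):=\int_t^\infty (2F(s))^{-1/2}ds<\infty,\qquad F(s)=\int_0^sf. \tag{KO}\]
In this case, for convex $f$, (KO) also gives uniqueness in Lipschitz domains \cite{MV06}.

Marcus \cite{M} considered the Hardy potential $V=\mu/\delta^2$, $\mu\geq0$, for a class of convex $f$. He obtained existence in Lipschitz domains, and uniqueness in two cases: in Lipschitz domains when $\mu<1/4$, and in $C^2$ domains for all $\mu>0$ under further conditions on $f$. The proofs rest on translations and on radial barriers, and so depend on the form of both the potential and the domain.

We show that uniqueness has nothing to do with the form or the size of $V$, and that it requires no more of $\Gw$ than the solvability of the classical Dirichlet problem. The main result is Theorem \ref{uniq}.

\begin{theorem}\label{exist}
Let $\Gw$ be a bounded domain and assume (V), (F1), (F2). Then (NE) has an essentially large solution, and every subsolution is dominated by such a solution.
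\end{theorem}

\begin{theorem}\label{uniq}
Let $\Gw$ be a bounded regular domain and assume (F1), (F2). Then, for every $V$ satisfying (V), equation (NE) has exactly one large solution. This solution dominates every subsolution.
\end{theorem}

Irregular points can be admitted if they are few enough. The appropriate measure of their size is a first order Sobolev capacity $C_{1,r}$.

\begin{theorem}\label{cap}
Assume (F1), (F2) and put $r=2(p+1)/(p-1)$.

(i) Let $\Gw$ be a bounded domain whose irregular boundary points form a set of $C_{1,r}$-capacity zero. Then, for every $V$ satisfying (V), (NE) has exactly one essentially large solution.

(ii) Let $N\geq3$, $f(t)=t^p$ and $\Gw=D\setminus K$, where $D$ is a bounded regular domain and $K\subset D$ is compact and polar. Then (NE) has at most one large solution for every $V$ satisfying (V) if and only if $C_{1,r}(K)=0$.
\end{theorem}

In contrast with the case $V=0$, one cannot replace (F2) by convexity and (KO), or even by convexity and bounds by powers.

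\begin{theorem}\label{counter}
Let $N\geq6$ and let $\Gw$ be the unit ball. There exist a smooth convex $f$ satisfying (F1) and
$$A^{-1}t^{p_1}\leq f(t)\leq At^{p_2}\quad (t\geq1)$$
for some $A>0$ and $1<p_1<p_2$, and a nonnegative $V\in C^\infty(\Gw)$, such that (NE) has two distinct large solutions.
\end{theorem}

We do not know whether such an example exists for $2\leq N\leq5$.

\begin{remark}
Theorem \ref{uniq} contains the existence and uniqueness assertions of \cite{M}. There $\Gw$ is Lipschitz, $f$ is convex, (F1) and (KO) hold, and $h(U)\leq A\delta^{-2}$ for the large solution $U$ of $\Delta U=f(U)$. These conditions imply (F2). Indeed, take a boundary point on a supporting hyperplane $H$. Then $U\geq\psi^{-1}(\dist(\cdot,H))$, and on the axis of an interior cone this gives $\psi(t)\leq Ah(t)^{-1/2}$ for large $t$. On the other hand $2F(s)\leq s^2h(s)$, so $\psi(t)\geq h(\Lambda t)^{-1/2}\log\Lambda$. Hence $h(\Lambda t)\geq2h(t)$ for some $\Lambda>1$ and all large $t$. By convexity $t^2h'(t)$ is non-decreasing, so that
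$$h(t)/2\leq h(t)-h(t/\Lambda)\leq\Lambda th'(t).$$
This is (F2) with $p=1+1/(2\Lambda)$.
\end{remark}

\begin{remark}
Let $\Gw$ and $f$ be as in Theorem \ref{uniq}. Let $S\geq0$ be continuous on $\Gw\times(0,\infty)$, with $S(x,t)/t$ non-increasing in $t$. Then $-\Delta u+f(u)=S(x,u)$ has at most one large solution. For if $u_1,u_2$ are two, then $\max(u_1,u_2)$ is a subsolution of (NE) with $V=S(x,u_1)/u_1$, by Kato's inequality, and hence $u_2\leq u_1$.

The sign of $V$ matters. For $V=\mu/\delta^2$, $\mu<0$, and $f(t)=t^p$, both existence and uniqueness can fail in smooth domains \cite{BMR1}.
\end{remark}

Large solutions with Hardy potential were studied by Bandle, Moroz and Reichel \cite{BMR1,BMR2}. Du and Wei \cite{DW} proved uniqueness for $f(t)=t^p$ in smooth domains, including the range $\mu>1/4$. For $V=0$, condition (F2) is that of Garc\'ia-Meli\'an \cite{GM}, who treated smooth domains. Rough domains, mostly with $f(t)=t^p$, were treated by Marcus and V\'eron \cite{MV97,MV09}, Labutin \cite{L}, and Dong, Kim and Safonov \cite{DKS}; see Kim \cite{Kim} for a recent account. Existence in regular domains for $V=0$ is in \cite{MV06}. We know of no published proof of uniqueness in all regular domains, even for $V=0$.

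For $V=0$ and $f(t)=t^p$, removable sets are the null sets of the capacity $C_{2,p'}$ (Baras and Pierre \cite{BP}). Theorem \ref{cap}(ii) identifies the capacity that takes its place when all potentials are allowed. For a single point it gives the threshold $p=(N+2)/(N-2)$, which is familiar from the potentials $\mu/|x|^2$ \cite{GV,C}. The exponent $r$ is also the critical dimension in the Liouville theorem of Rossi and Tough \cite{RT} for bounded solutions of Fisher--KPP equations.

The usual route to uniqueness is to show that all large solutions blow up at comparable rates. Under (V) there is no upper bound on the rate. Instead we regard the difference of two solutions as a positive solution of a linear Schr\"odinger equation, a point of view taken from Dynkin \cite{D} and Ancona and Marcus \cite{AM}. We prove that a Wiener series is integrable against the boundary flux of this solution, so the flux is carried by irregular points. Uniformity in $V$ comes from a cut-off function adapted to an arbitrary weight (Lemma \ref{cut}). It plays the role of the Laplacian cut-offs of geometric analysis \cite{G}, which are normally built from curvature bounds.

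Throughout, $A$ denotes a positive constant that may change from line to line. We use standard elliptic theory \cite{GT} and classical potential theory \cite{AG}.

\section{Proof of Theorem \ref{exist}}
Fix an exhaustion of $\Gw$ by smooth domains $D_j\Subset D_{j+1}$. For $m\geq1$ put
$$k_m=2^mt_0,\qquad \lambda_m^2=2h(k_{m+2}),\qquad \ell_m=1/\lambda_{m+1}.$$
By (F2), $\lambda_m\uparrow\infty$. Let $\omega_{m,j}$ be the continuous function equal to $1$ outside $D_j$ and satisfying $\Delta\omega=\lambda_m^2\omega$ in $D_j$. It decreases with $j$ and with $m$. Put $\omega_m=\lim_j\omega_{m,j}$. Then $\Delta\omega_m=\lambda_m^2\omega_m$ in $\Gw$, and comparison with a multiple of $e^{\lambda_mx_1}$ gives $\inf\omega_m>0$. Since $1-\omega_m$ is at most $\lambda_m^2$ times the Green potential of $1$ in $\Gw$, we have $\omega_m\to1$ at every regular boundary point.

\begin{lemma}\label{lower}
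The sums $s_n=\sum_{m=1}^nk_m\omega_m$ satisfy $\Delta s_n\geq f(s_n)$ in $\Gw$. Every essentially large solution $u$ of (NE) satisfies
\begin{equation}\label{low}
u\geq\sum_{m=1}^\infty k_m\omega_m .
\end{equation}
\end{lemma}

\begin{proof}
Given $x\in\Gw$, let $i\geq1$ be the least integer with $s_n(x)<k_{i+2}$. If $i>1$ then $\sum_{m<i}k_m<k_i\leq s_n(x)/2$. In all cases, therefore, at $x$,
$$\Delta s_n\geq\lambda_i^2\sum_{i\leq m\leq n}k_m\omega_m\geq h(k_{i+2})s_n\geq f(s_n).$$
As $V\geq0$ we have $\Delta u\leq f(u)$. Thus $(s_n-u)_+$ is bounded and subharmonic, and it tends to zero at regular boundary points. The irregular points form a polar set, so $(s_n-u)_+=0$.
\end{proof}

Let $v$ be a subsolution of (NE), possibly $v=0$. Then $\max(v,s_j)$ is a subsolution, and large constants are supersolutions in $D_j$. Hence (NE) has a solution $u_j\geq\max(v,s_j)$ in $D_j$. On each compact subset of $\Gw$ we have $\Delta u_j\geq A^{-1}u_j^p-A$. By the Keller--Osserman estimate $\{u_j\}$ is locally bounded. A subsequence converges to a solution $U$ with $U\geq v$ and $U\geq k_m\omega_m$ for all $m$. This solution is essentially large.\qed

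\section{Proof of Theorem \ref{uniq}}
Until the last paragraph of this section, $\Gw$ is an arbitrary bounded domain. We begin with two lemmas.

Let $G_\lambda(x)=G_\lambda(|x|)=\lambda^{N-2}G_1(\lambda|x|)$ be the decaying fundamental solution of $\lambda^2-\Delta$. Recall that for $t\leq1$ one has $|G_1'(t)|\asymp t^{1-N}$ and $G_1(t)\asymp t^{2-N}$, the latter being replaced by $\log(2+1/t)$ if $N=2$. For $t\geq1$ both $G_1$ and $|G_1'|$ are comparable to $t^{(1-N)/2}e^{-t}$. It follows that
\begin{equation}\label{ker}
|G_\lambda'(t)|\leq A(\lambda+t^{-1})G_\lambda(t),\qquad
|\nabla G_{2\lambda}|*|\nabla G_\lambda|\leq AG_\lambda ,
\end{equation}
with $A=A(N)$. For the second inequality take $\lambda=1$. When $|x|\leq1$ it is the usual estimate for the composition of two kernels $|x|^{1-N}$. When $|x|\geq1$, use $|\nabla G_1(x-y)|\leq AG_1(x)e^{3|y|/2}$ for $|x-y|\geq\frac12$, and $|\nabla G_2(y)|\leq AG_1(x)$ for $|x-y|<\frac12$.

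The measures
$$(\lambda_m^2-\Delta)\omega_{m,j}=\lambda_m^2\one_{\R^N\setminus D_j}dx+\partial_{\mathbf n}\omega_{m,j}\,dS|_{\partial D_j}$$
are nonnegative and increase with $m$. Hence the same is true of $\sigma_m:=(\lambda_m^2-\Delta)\omega_m$, which is supported outside $\Gw$. The potential $G_{\lambda_m}*\sigma_m$ equals $\omega_m$ a.e., and at each point it is the limit of its averages over small balls. So it is at most $\omega_m$ everywhere, it equals $\omega_m$ in $\Gw$, and it equals $1$ at regular boundary points. Put
$$b_m(x)=\int G_{\lambda_m}(|x-y|+3\ell_m)\,d\sigma_m(y),\qquad b=\sum_{m\geq1}b_m .$$
Then $b$ is lower semicontinuous and
\begin{equation}\label{bm}
b_m(x)\leq\omega_m(x')\quad\text{whenever }|x-x'|\leq3\ell_m.
\end{equation}
The first lemma is a form of the necessity part of Wiener's criterion.

\begin{lemma}\label{wiener}
If $\xi\in\bdw$ is regular then $b(\xi)=\infty$.
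\end{lemma}

\begin{proof}
We claim that for $n\geq1$ and $t>0$,
\begin{equation}\label{split}
G_{\lambda_n}(t)\leq A(N)\sum_{m\geq n}G_{\lambda_m}(t+3\ell_m).
\end{equation}
Let $i\geq n$ be the least index with $t\geq\ell_i$. By \eqref{ker}, $G_{\lambda_i}(t)\leq AG_{\lambda_i}(t+3\ell_i)$. This settles the case $i=n$. If $i>n$ then $\lambda_it<1$. For $N\geq3$ we then have $G_{\lambda_n}(t)\leq AG_{\lambda_i}(t)$. For $N=2$,
$$\log\Big(2+\frac1{\lambda_nt}\Big)\leq\log\Big(2+\frac1{\lambda_it}\Big)+\sum_{n\leq m<i}\log\Big(2+\frac{\lambda_{m+1}}{\lambda_m}\Big).$$
The first term on the right is at most $AG_{\lambda_i}(t)$. The term with index $m$ is at most $AG_{\lambda_m}(4\ell_m)\leq AG_{\lambda_m}(t+3\ell_m)$. This proves \eqref{split}.

The measure $\sigma_n$ has no atoms, its potential being bounded, and $\sigma_n\leq\sigma_m$ for $m\geq n$. Hence $1=G_{\lambda_n}*\sigma_n(\xi)\leq A\sum_{m\geq n}b_m(\xi)$ for every $n$, and the series diverges.
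\end{proof}

In the next lemma it is essential that $M$ does not depend on the weight.

\begin{lemma}\label{cut}
For every $\ep>0$ there is a constant $M=M(N,\ep)$ with the following property. If $B$ is a ball of radius $\ell$ and $a\geq1$ is a bounded measurable function on $\R^N$, then there exists $\eta\in H^1(\R^N)$ such that
$$\one_B\leq\eta\leq\one_{2B},\qquad \dv(a\nabla\eta)\leq M\ell^{-2}a^{1+\ep}\one_{2B}\quad\text{weakly in }\R^N.$$
\end{lemma}

\begin{proof}
By scaling we may take $B=B_1(0)$. Let $M>1$ and let $\eta$ minimize
$$\int\Big(\frac12a|\nabla\eta|^2+Ma^{1+\ep}\eta\Big)\quad\text{over }\ \{\eta\in H^1_0(2B):\ \eta\geq\one_B\}.$$
By truncation $\eta\leq1$. Nonnegative variations give the differential inequality in $2B$. It remains to show that $\eta=0$ for $|x|>3/2$ when $M$ is large. We use De Giorgi's iteration.

Put $n=1+1/\ep$ and let $\xi$ be Lipschitz, with $0\leq\xi\leq1$ and $\xi=0$ in $B$. The variation $\eta(1-t\xi^{2n})$, $t\downarrow0$, and Young's inequality give
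\begin{align*}
\int a|\nabla(\eta\xi^n)|^2+M\int a^{1+\ep}\eta\xi^{2n}&\leq n^2\int a\eta^2\xi^{2n-2}|\nabla\xi|^2\\
&\leq\int a^{1+\ep}\eta^2\xi^{2n}+A\int\eta^2|\nabla\xi|^{2n}.
\end{align*}
Since $\eta\leq1\leq a$, we obtain an inequality free of $a$:
\begin{equation}\label{DG}
\int|\nabla(\eta\xi^n)|^2+(M-1)\int\eta\xi^{2n}\leq A\int\eta^2|\nabla\xi|^{2n}.
\end{equation}
Let $r_i=\frac32-2^{-i-1}$ and $Y_i=\int_{|x|>r_i}\eta^2$, $i\geq0$. Take $\xi=0$ for $|x|\leq r_i$, $\xi=1$ for $|x|\geq r_{i+1}$, and $|\nabla\xi|\leq2^{i+2}$. By \eqref{DG} and Sobolev's inequality, the norms of $\eta$ on $\{|x|>r_{i+1}\}$ satisfy
$$\|\eta\|_{2N/(N-1)}^2+(M-1)\|\eta\|_1\leq A^{i+1}Y_i .$$
H\"older's inequality with $\theta=1/(N+1)$ yields
$$Y_{i+1}\leq(M-1)^{-2\theta}(A^{i+1}Y_i)^{1+\theta}.$$
As $Y_0\leq|2B|$ and $A=A(N,\ep)$, it follows that $Y_i\to0$ if $M=M(N,\ep)$ is large enough.
\end{proof}

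Now suppose that $u\leq U$ are two distinct essentially large solutions.

\Part{1}{The linear equation and its boundary flux.}
Put
$$z=U-u,\quad c=\int_0^1f'(u+tz)\,dt,\quad q=c-h(u),\quad L=\Delta+V-c .$$
Then $Lz=0$, so $z>0$ by the strong maximum principle. Also $Lu=-qu$. From $cz=Uh(U)-uh(u)$ we get
$$q=\frac{U(h(U)-h(u))}{U-u}\geq0,\qquad c\geq h(U)\geq h(z).$$
If $u\geq t_0$ then $h(u)\leq(u/U)^{p-1}h(U)$, whence $q\geq\min(1,p-1)h(U)$. If $u<t_0$ and $U\geq2t_0$ then $q\geq(1-2^{1-p})h(U)$. Since $c\leq q+h(U)$,
\begin{equation}\label{cq}
c\leq Aq+h(2t_0)\one_{\{U<2t_0\}} .
\end{equation}

The set $\{U>2t_0\}$ is not empty, because $\bdw$ has regular points. Fix a nonzero $\varphi\geq0$ in $C_c^\infty(\{U>2t_0\})$ and consider those $j$ for which $D=D_j$ contains $\supp\varphi$. Since $u>0$ on $\bar D$ and $Lu\leq0$, the maximum principle holds for $L$ in $D$. Let $g\geq0$ solve
$$-Lg=\varphi\ \text{ in }D,\qquad g=0\ \text{ on }\partial D.$$
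Extend $g$ by zero and let $P$ be the nonnegative measure $-\partial_{\mathbf n}g\,dS$ on $\partial D$. Green's formula reads
\begin{equation}\label{green}
\int w\,dP=\int w\varphi+\int gLw,\qquad w\in W^{2,s}(D),\ s>N.
\end{equation}
In particular the measure $\nu_j:=zP$ has mass $\int z\varphi>0$, independent of $j$. Our aim is the estimate
\begin{equation}\label{goal}
\int b\,d\nu_j\leq A.
\end{equation}
Here and below $A$ is independent of $j$ and $m$.

\Part{2}{Global estimates.}
Taking $w=u$ and $w=\omega_m$ in \eqref{green} gives
\begin{gather}
\int u\,dP+\int gqu=\int u\varphi,\label{G1}\\
\int\omega_m\big(\varphi+(V+\lambda_m^2)g\big)=\int\omega_m\,dP+\int gc\,\omega_m=:\frac{e_m}{k_m}.\label{G2}
\end{gather}
By \eqref{low}, \eqref{cq} and \eqref{G1}, the case $m=1$ yields
$$\lambda_1^2\int g\omega_1\leq A+h(2t_0)\int g\omega_1.$$
As $\lambda_1^2\geq2h(2t_0)$ and $\inf\omega_1>0$, we get $\int g\leq A$. The same three relations now give
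\begin{equation}\label{em}
\sum_me_m\leq\int u\,dP+\int gcu\leq A.
\end{equation}

Let $\ep=\min(\frac12,\frac{p-1}3)$ and $w=u^\ep z^{1-\ep}$. The geometric mean is concave and homogeneous of degree one, so $Lw\leq-\ep qw$. By \eqref{green}, $\int gqw\leq A$. Since $w\leq U$, \eqref{cq} gives
\begin{equation}\label{mean}
\int gc\,u^\ep z^{1-\ep}\leq A.
\end{equation}

Next, in $\R^N$,
$$\tau:=(4\lambda_m^2-\Delta)g=\big(\varphi+(V+4\lambda_m^2-c)g\big)dx-P .$$
By \eqref{G2} and $V\geq0$ we have $\int\omega_m\,d|\tau|\leq5e_m/k_m$. Since $g=G_{2\lambda_m}*\tau$, \eqref{ker} implies
\begin{equation}\label{cross}
\int_D|\nabla g||\nabla\omega_m|\leq\int\big(|\nabla G_{2\lambda_m}|*|\nabla G_{\lambda_m}|*\sigma_m\big)\,d|\tau|\leq A\frac{e_m}{k_m}.
\end{equation}

Write $k=k_{m+3}=8k_m$ and $T=T(z)=kz/(k+z)$. Then $0\leq T-zT'\leq T\leq k$, $T''<0$, and
$$L(\omega_mT)=\omega_m\big[T''|\nabla z|^2+(V-c)(T-zT')+\lambda_m^2T\big]+2\nabla\omega_m\cdot\nabla T .$$
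Use \eqref{green} with $w=\omega_mT$, together with
$$\int g\nabla\omega_m\cdot\nabla T=-\int T(\nabla g\cdot\nabla\omega_m+\lambda_m^2g\omega_m).$$
Dropping the terms of favorable sign we find
$$\int g\omega_m|T''||\nabla z|^2\leq k\int\omega_m(\varphi+Vg)+2k\int_D|\nabla g||\nabla\omega_m| .$$
Since $|T''|\geq2/(27k)$ for $z<2k$, \eqref{G2} and \eqref{cross} give
\begin{equation}\label{level}
k\int\omega_m\,dP+\int_{\{z<2k\}}g\omega_m\Big(\frac{|\nabla z|^2}k+kc\Big)\leq Ae_m .
\end{equation}

\Part{3}{The flux through a ball.}
Keep $k=k_{m+3}$, so that $\ell_m^{-2}=2h(k)$. We claim that every ball $B$ of radius $\ell_m$ satisfies
\begin{equation}\label{local}
\begin{aligned}
\nu_j(B)\leq{}&2kP(B)+\int_{2B}z\varphi+A\int_{2B\cap\{z<2k\}}g\Big(\frac{|\nabla z|^2}k+kc\Big)\\
&+A\int_{2B\cap\{z>k\}}gz\,h(k)\Big(\frac zk\Big)^{\ep}.
\end{aligned}
\end{equation}
Let $\eta$ be given by Lemma \ref{cut} with exponent $\ep/2$ and the weight equal to $\max(1,z/k)^2$ in $D$ and to $1$ elsewhere. Fix a smooth non-decreasing $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put
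$$X=\chi(z/k),\quad \theta=2\eta-\eta^2,\quad\theta_1=2(1-\eta),\quad\gamma=g/z .$$
We have $\dv(z^2\nabla\gamma)=-z\varphi$ in $D$ and $-z^2\partial_{\mathbf n}\gamma\,dS=\nu_j$. Testing with $X^2\theta\in H^1(D)$ gives
$$\nu_j(B\cap\{z\geq2k\})\leq\int_{2B}z\varphi-\int_Dz^2\nabla\gamma\cdot\nabla(X^2\theta).$$
By the product rule the last term, with its sign, equals $I_1+I_2+I_3$, where
\begin{gather*}
I_1=-\int_Dz^2\nabla(\gamma\theta)\cdot\nabla X^2,\qquad I_2=-\int_Dz^2\nabla(\gamma X^2\theta_1)\cdot\nabla\eta,\\
I_3=\int_Dgz\big(2\theta_1\nabla X^2\cdot\nabla\eta-2X^2|\nabla\eta|^2\big).
\end{gather*}
Both $\gamma\theta$ and $\gamma X^2\theta_1$ are nonnegative elements of $H^1_0(D)$. Since $\chi'\geq0$ and $\Delta z=(c-V)z\leq cz$,
$$\dv(z^2\nabla X^2)\leq A(|\nabla z|^2+k^2c)\one_{\{k<z<2k\}} .$$
Hence $I_1$ is bounded by the third term on the right of \eqref{local}. So is $I_3$, because $I_3\leq8\int_{2B}gz|\nabla X|^2$. The integrand of $I_2$ vanishes a.e.\ where $z\leq k$, and elsewhere $z^2$ is $k^2$ times the weight. By Lemma \ref{cut},
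$$I_2\leq2M\ell_m^{-2}\int_{2B\cap\{z>k\}}gz(z/k)^\ep .$$
Finally $\nu_j(B\cap\{z<2k\})\leq2kP(B)$. This proves \eqref{local}.

\Part{4}{Completion of proof.}
Cover $\R^N$ by balls $B$ of radius $\ell_m$ whose doubles have bounded overlap. Multiply \eqref{local} by $\sup_Bb_m$, which is at most $\inf_{2B}\omega_m$ by \eqref{bm}, and add. By \eqref{level},
\begin{equation}\label{onem}
\int b_m\,d\nu_j\leq Ae_m+A\int\omega_mz\varphi+A\int_{\{z>k\}}g\,\omega_mz\,h(k)(z/k)^\ep .
\end{equation}
Where $z>k$, (F2) gives $h(k)\leq c\,(k/z)^{3\ep}$. By \eqref{low}, $\omega_m\leq\min(1,8u/k)\leq(8u/k)^\ep$. So the last integrand is at most
$$8^\ep gc\,u^\ep z^{1-\ep}(k_{m+3}/z)^\ep .$$
The sum of $(k_{m+3}/z)^\ep$ over those $m$ with $k_{m+3}<z$ is at most $(1-2^{-\ep})^{-1}$. Also $\sum\omega_m\leq u/k_1$. Summing \eqref{onem} over $m$ and using \eqref{em} and \eqref{mean}, we obtain \eqref{goal}.

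A subsequence of $\{\nu_j\}$ converges weakly to a measure $\nu$ on $\bdw$ of mass $\int z\varphi>0$. By lower semicontinuity $\int b\,d\nu<\infty$. In view of Lemma \ref{wiener},
\begin{equation}\label{conc}
\nu\neq0\ \text{ and $\nu$ is carried by a Borel set of irregular points.}
\end{equation}

If $\Gw$ is regular, \eqref{conc} is impossible, so two ordered large solutions coincide. Let $u$ be a large solution and $v$ a subsolution. By Theorem \ref{exist} there is a large solution $U\geq\max(u,v)$. Then $U=u$, so $v\leq u$. In particular the large solution is unique.\qed

\section{Proof of Theorem \ref{cap}}

\Part{1}{Proof of (i).}
As above, it suffices to exclude two distinct essentially large solutions $u\leq U$. We keep the notation of Section 3. What remains is a ground state argument, of the kind used in Liouville theorems for logistic equations (cf.\ \cite{RT}).

By \eqref{conc} there is a compact set $E$ with $\nu(E)>0$ and $C_{1,r}(E)=0$. So there exists $\zeta\in C_c^\infty(\R^N)$, of arbitrarily small $W^{1,r}$ norm, with $0\leq\zeta\leq1$ and $\zeta=1$ near $E$. Choose a smooth $\zeta_0$ with $\one_E\leq\zeta_0\leq\one_{\{\zeta=1\}}$. Let $v=v_j$ solve $Lv=0$ in $D_j$, $v=\zeta_0z$ on $\partial D_j$. Then $0\leq v\leq z$ and, by \eqref{green}, along our subsequence,
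\begin{equation}\label{vj}
\int v_j\varphi=\int\zeta_0\,d\nu_j\to\int\zeta_0\,d\nu\geq\nu(E).
\end{equation}

Put $\xi=(1-\zeta)^{r/2}$, so that $v\xi\in H^1_0(D_j)$. As $u$ is a positive solution of $(L+q)u=0$,
$$\int(V-c+q)v^2\xi^2\leq\int|\nabla(v\xi)|^2=\int v^2|\nabla\xi|^2+\int(V-c)v^2\xi^2 .$$
Thus $\int qv^2\xi^2\leq\int v^2|\nabla\xi|^2$. Where $v\geq2t_0$, \eqref{cq} and (F2) give $q\geq A^{-1}v^{p-1}$. Since $(r-2)(p+1)=2r$, Young's inequality gives, at such points,
$$v^2|\nabla\xi|^2=\frac{r^2}4v^2(1-\zeta)^{r-2}|\nabla\zeta|^2\leq\frac12qv^2\xi^2+A|\nabla\zeta|^r .$$
Elsewhere $v^2|\nabla\xi|^2\leq A|\nabla\zeta|^2$. On $\supp\varphi$ the function $q$ has a positive lower bound. Therefore
$$\int v_j\varphi\leq\int v_j\xi\varphi+\int z(1-\xi)\varphi\leq A\Big(\int_\Gw|\nabla\zeta|^r+|\nabla\zeta|^2\Big)^{1/2}+A\int_\Gw\zeta ,$$
with $A$ independent of $j$ and $\zeta$. This contradicts \eqref{vj} and proves (i).

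In (ii) the set of irregular points is $K$. So the condition $C_{1,r}(K)=0$ is sufficient, and we turn to its necessity.

\Part{2}{A criterion for non-uniqueness.}

\begin{lemma}\label{two}
Assume (F1). Let $u\in C^\infty(\Gw)$ be positive, with $\Delta u\leq f(u)$ and $u\to\infty$ at $\bdw$. Let $\mathcal H$ be the closure of $\{u\nabla\phi:\phi\in C_c^\infty(\Gw)\}$ in $L^2(\Gw;\R^N)$. Suppose that a smooth function $\zeta:\Gw\to[0,1]$ satisfies
\begin{equation}\label{fin}
\int_\Gw u^2|\nabla\zeta|^2+\int_{\{\zeta>0\}}u^2\big(h(2u)-h(u)\big)<\infty
\end{equation}
and $u\nabla\zeta\notin\mathcal H$. Then (NE) with $V=(f(u)-\Delta u)/u\geq0$ has a large solution other than $u$.
\end{lemma}

\begin{proof}
The function $(1+w)u$ solves (NE) if and only if
\begin{equation}\label{weq}
\dv(u^2\nabla w)=n(x,w):=u^2(1+w)\big(h((1+w)u)-h(u)\big).
\end{equation}
Let $w_j$ minimize $\int_\Gw\big(\frac12u^2|\nabla w|^2+\int_0^wn(x,t)\,dt\big)$ subject to $0\leq w\leq1$ and $w-\zeta\in H_0^1(D_j)$. Since $0$ is a solution and $1$ a supersolution of \eqref{weq}, $w_j$ solves \eqref{weq} in $D_j$. Its energy is at most that of $\zeta$, which is finite by \eqref{fin}. A subsequence converges locally uniformly to a solution $w\geq0$, with $u\nabla w_j\rightharpoonup u\nabla w$ in $L^2$. Hence $u\nabla(\zeta-w)\in\mathcal H$, and so $w\not\equiv0$.
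\end{proof}

\Part{3}{Construction of a superharmonic weight.}
Suppose that $C_{1,r}(K)>0$. By the dual description of capacity \cite[Ch.~2]{AH} there is a probability measure $\pi$ on $K$ such that
$$I(x):=\int|x-y|^{1-N}d\pi(y)\in L^{r'}_{loc}(\R^N).$$
Put $\alpha=2/(p+3)$, $\beta=1-\alpha$ and $s=\alpha/\beta<1$. Then $r'=2\beta=(p+1)\alpha\in(1,2)$. For $t\geq0$ let
$$W_t(x)=\int(|x-y|^2+t^2)^{\frac{2-N}2}d\pi(y),\qquad m_t(x)=\sup_{\tau>t}\tau^sW_\tau(x),$$
and write $W=W_0$, $m=m_0$. The functions $W_t$ and $m_t$ are non-increasing in $t$, while $t^{N-2}W_t$ and $t^{N-2}m_t$ are non-decreasing. Each takes comparable values at any two points within distance $t$ of one another.

\begin{lemma}\label{weight}
There is a positive smooth superharmonic function $u_0$ on $\R^N\setminus K$ such that $u_0\in L^{p+1}(D)$ and $|\nabla W|/u_0\in L^2(D)$.
\end{lemma}

\begin{proof}
Define
$$u_0(x)=\int\!\!\int_0^\infty\frac{t\,m_t(y)^{-\beta}}{(|x-y|^2+t^2)^{N/2}}\,dt\,d\pi(y).$$
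For $y\in K$, $m_t(y)^{-\beta}$ is non-decreasing in $t$ and at most $A(1+t)^{\beta(N-2)}$. Hence $u_0$ is smooth off $K$. Integration by parts in $t$ shows that it is a positive superposition of the superharmonic functions $(|x-y|^2+t^2)^{(2-N)/2}$, $t\geq0$.

By the monotonicity properties of $m_t$, the inner integral is comparable to $\rho^{2-N}m_\rho(y)^{-\beta}$, $\rho=|x-y|$. The same holds with $m_t(x)$, $m_\rho(x)$ in place of $m_t(y)$, $m_\rho(y)$, and $m_\rho(x)\asymp m_\rho(y)$. Hence
$$u_0\asymp\int_0^\infty m_t^{-\beta}|\partial_tW_t|\,dt .$$
Considering $\tau>t$ and $\tau\leq t$ separately, we see that $mW_t/W\leq m_t\leq m$. Since $\beta<1$, it follows that
\begin{equation}\label{u0}
u_0\asymp Wm^{-\beta}.
\end{equation}
As $|\partial_tW_t|\leq(N-2)I$, we have $W_t\geq W/2$ for $t=W/(2(N-2)I)$. Thus $m\geq A^{-1}W^{1+s}I^{-s}$. By \eqref{u0}, $u_0\leq AI^\alpha$, so $u_0\in L^{p+1}(D)$.

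Let $R=\operatorname{diam}D$. In $D$ we have $\tau^sW_\tau\leq AR^sW_R$ for $\tau\geq R$, and so $m^{2\beta}\leq A\int_0^Rt^{2\alpha}W_t^{2\beta}\,dt/t$. By \eqref{u0} it remains to prove that
\begin{equation}\label{res}
\int_0^Rt^{2\alpha}J(t)\frac{dt}t<\infty,\qquad J(t):=\int_DW_t^{2\beta}\frac{|\nabla W|^2}{W^2}\,dx .
\end{equation}
Divide $\R^N$ into cubes $Q$ of side $t$. Given $Q$, let $\kappa$ be the value of $W_t$ at its center. Write $W=W'+W''$, where $W'$ is the potential of $\pi|_{3Q}$. Testing the equation for $W'$ with $\kappa^{-1}-(W'+\kappa)^{-1}$, after mollification, gives
$$\int\frac{|\nabla W'|^2}{(W'+\kappa)^2}\leq A\frac{\pi(3Q)}\kappa .$$
In $Q$ we have $W'+\kappa\leq AW$ and $|\nabla W''|\leq A\min(I,W_t/t)$. Summing over $Q$,
\begin{equation}\label{Jt}
J(t)\leq A\int W_t^{r'-1}d\pi+A\int_DW_t^{-2\alpha}\min(I,W_t/t)^2dx .
\end{equation}

In the second term fix $x$ and put $\sigma=t/W_t$, so that $dt/t\leq d\sigma/\sigma$. Its contribution to \eqref{res} is at most
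$$A\int_D\int_0^\infty\sigma^{2\alpha}\min(I,\sigma^{-1})^2\frac{d\sigma}\sigma\,dx=A\int_DI^{r'}<\infty .$$

For the first term we use
$$W_t(y)\leq A+A\sum_{i\geq0,\ 2^it\leq R}(2^it)^{2-N}\pi(B_{2^it}(y))$$
and the subadditivity of the power $r'-1<1$. Its contribution is at most
$$A+A\int_0^R\!\!\int t^{2\alpha}\big(t^{2-N}\pi(B_t(y))\big)^{r'-1}d\pi(y)\frac{dt}t .$$
This is Wolff's energy of $\pi$ (cf.\ \cite[\S4.5]{AH}), and we bound it directly. By Fubini's theorem,
$$\int\pi(B_t(y))^{r'-1}d\pi(y)\leq At^{-N}\int\pi(B_{2t}(x))^{r'}dx.$$
Since $2\alpha=2-r'$, the double integral is at most
$$A\int\!\!\int_0^R\big(t^{1-N}\pi(B_{2t}(x))\big)^{r'}\frac{dt}t\,dx\leq A\int_{\dist(x,K)<2R}I^{r'}<\infty .$$
This proves \eqref{res}.
\end{proof}

\Part{4}{Completion of proof.}
By Evans' theorem the compact polar set $K$ carries a finite measure whose Newtonian potential $Z$ is infinite on $K$. Let $U_D$ be the large solution of $\Delta U=U^p$ in $D$ and put
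$$u=u_0+Z^{1/(p+1)}+U_D .$$
Then $u$ is smooth in $\Gw$, $\Delta u\leq U_D^p\leq u^p$, and $u\to\infty$ at $\bdw$. Take $\zeta\in C_c^\infty(D)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $K$. Since $u\in L^{p+1}_{loc}(D)$, \eqref{fin} holds. The field $\nabla W/u$ belongs to $L^2$, and it is orthogonal to $\mathcal H$ because $W$ is harmonic in $\Gw$. Its scalar product with $u\nabla\zeta$ is $\int\nabla W\cdot\nabla\zeta=(N-2)|S^{N-1}|\neq0$. So $u\nabla\zeta\notin\mathcal H$, and Lemma \ref{two} gives two large solutions.\qed

\section{Proof of Theorem \ref{counter}}
We apply Lemma \ref{two} to a function $u$ that is very large along a chain of thin tubes leading to the boundary. Write $x=(x_1,x')\in\R\times\R^{N-1}$.

\Part{1}{Construction of $f$ and $u$.}
Put $\theta=(N-1)/(N-5)$, $\gamma=1/N$ and, for $n\geq1$,
$$a_{n+1}=(4^{-n}a_n)^\theta,\qquad m_n=a_n^{-1/\theta},\qquad\rho_n=a_n^{-2/(N-1)} .$$
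If $a_1$ is large then $\log a_n\geq\frac12\theta^{n-1}\log a_1$, and we have $a_{n+1}\geq2a_n$, $m_{n+1}\leq m_n/2$, $\rho_n\leq2^{-n-4}$. Moreover
\begin{equation}\label{par}
m_n\rho_n^{3-N}=a_n,\qquad a_n^2\rho_n^{N-1}=1,\qquad a_nm_{n+1}=4^n .
\end{equation}
Let $J_n=[1-2^{-n},1-2^{-n-2}]$, $S_n=J_n\times\{0\}$ and
$$v_n(x)=m_n\int_{J_n}\big((x_1-t)^2+|x'|^2+\rho_n^2\big)^{\frac{2-N}2}dt .$$
These functions are smooth and superharmonic. With $A_0=A_0(N)$ they satisfy
\begin{gather}
v_n\leq A_0a_n,\quad v_n\leq m_n\dist(\cdot,S_n)^{2-N},\quad\|v_n\|_{L^{1+\gamma}(\Gw)}\leq Am_n,\label{up}\\
v_n(x)\geq A^{-1}m_n(|x'|+\rho_n)^{3-N}\quad\text{if }x_1\in J_n,\ |x'|\leq2^{-n}.\label{down}
\end{gather}

Fix a nonzero $\chi\geq0$ in $C_c^\infty(1,2)$ and define $f$ by
$$f(0)=0,\quad f'(0)=1,\quad f''(t)=\sum_na_n^{\gamma-1}\chi\Big(\frac t{8A_0a_n}\Big).$$
Then $f$ is smooth and convex and satisfies (F1). Since $2a_n\leq a_{n+1}\leq a_n^\theta$,
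$$A^{-1}t^{1+\gamma/\theta}\leq f(t)\leq At^{1+\gamma}\qquad(t\geq1).$$
The function $\kappa(t):=t^2h'(t)=\int_0^t\tau f''(\tau)\,d\tau$ is non-decreasing and vanishes for $t\leq8A_0a_1$. It satisfies
\begin{equation}\label{kap}
\kappa(t)\leq At^{1+\gamma},\qquad\kappa(8A_0a_n)\leq Aa_{n-1}^{1+\gamma}\quad(n\geq2).
\end{equation}
By \cite{K,O} the equation $\Delta U=f(U)$ has a large solution $U$ in $\Gw$, and $U\leq A\delta^{-2\theta/\gamma}$. Put $u=U+\sum v_n$. Then $u$ is smooth in $\Gw$, $\Delta u\leq f(u)$, and $u\to\infty$ at $\bdw$.

\Part{2}{Verification of \eqref{fin}.}
Let $d$ be large. Choose a smooth $\zeta:\Gw\to[0,1]$ which equals $1$ on $\{x_1\geq\frac13,\ |x'|\leq(1-x_1)^d\}$, vanishes outside $\{x_1\geq\frac14,\ |x'|\leq2(1-x_1)^d\}$, and satisfies $|\nabla\zeta|\leq A(1-x_1)^{-d}$. On its support $\delta\asymp1-x_1$. So, for $d$ large enough,
$$\int(1+U^2)|\nabla\zeta|^2+\int_{\{\zeta>0\}}U^{2+\gamma}<\infty .$$
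The distance from $S_n$ to $\supp\nabla\zeta$ is at least $A^{-1}2^{-dn}$. By \eqref{up}, $\sum v_n$ is bounded on $\supp\nabla\zeta$. Hence $\int u^2|\nabla\zeta|^2<\infty$.

Next, $u^2(h(2u)-h(u))\leq u\kappa(2u)$. Where $u\leq4U$ this is at most $AU^{2+\gamma}$. It remains to consider the sets
$$E_n=\{u>4U,\ 4A_0a_{n-1}<u\leq4A_0a_n\},\qquad n\geq2 .$$
In $E_n$ we have $\sum_{i<n}v_i\leq2A_0a_{n-1}<u/2$, and therefore $u\leq4\sum_{i\geq n}v_i$. By \eqref{kap}, \eqref{up} and \eqref{par},
$$\int_{E_n}u\kappa(2u)\leq Aa_{n-1}\int_{E_n}u^{1+\gamma}\leq Aa_{n-1}m_n^{1+\gamma}\leq A\,16^na_{n-1}^{-\gamma}.$$
The sum over $n$ is finite, so \eqref{fin} holds.

\Part{3}{Completion of proof.}
For $w\in C^\infty(\Gw)$ and an interval $J\subset J_n$, let $M_n(w,J)$ be the mean of $w$ over $J\times\{\rho_n<|x'|<2\rho_n\}$. Put $M_n(w)=M_n(w,J_n)$. By \eqref{down} and \eqref{par}, $u^2\geq A^{-1}\rho_n^{1-N}$ on these cylinders. Integration in $x_1$ and Schwarz's inequality give
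$$|M_n(w,J)-M_n(w)|\leq A2^{-n/2}\|u\nabla w\|_2 .$$
Let $J=J_n\cap J_{n+1}$, an interval of length $2^{-n-2}$. For $x_1\in J$ and $\rho_{n+1}\leq|x'|\leq2\rho_n$ we have $Au\geq a_n+m_{n+1}|x'|^{3-N}$. Moreover
$$\int_0^\infty\frac{\sigma^{2-N}d\sigma}{(a_n+m_{n+1}\sigma^{3-N})^2}=\frac1{(N-3)a_nm_{n+1}}\leq4^{-n}.$$
Integration in $|x'|$ and Schwarz's inequality therefore give
$$|M_n(w,J)-M_{n+1}(w,J)|^2\leq A\,2^n4^{-n}\|u\nabla w\|_2^2 .$$
Adding these estimates,
\begin{equation}\label{chain}
\sup_n|M_n(w)-M_1(w)|\leq A\|u\nabla w\|_2 .
\end{equation}

Suppose that $u\nabla\zeta\in\mathcal H$. Then $\|u\nabla w_i\|_2\to0$ for a sequence $w_i=\zeta-\phi_i$ with $\phi_i\in C_c^\infty(\Gw)$. Since $\inf u>0$ and $\zeta\in H^1_0(\Gw)$, Poincar\'e's inequality gives $M_1(w_i)\to0$. But for each $i$ we have $M_n(w_i)=1$ for all large $n$. This contradicts \eqref{chain}. Lemma \ref{two} now yields two large solutions, with a smooth potential $V\geq0$.\qed

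\end{document}
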